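\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[]{The squared distance\\ and the boundary of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G=(V,E)$ be a finite, connected graph of maximal degree $\Delta$. Steinerberger defined a boundary $\partial G \subseteq V$ and proved that a random walk reaches it after at most $\Delta \cdot \diam(G)^2$ steps on average. We give a proof that consists of expanding a square and summing a telescoping series. It yields the stronger bound $\Delta r^2/2$, where $r$ is the radius of $G$, with equality for paths of even length. We also obtain short proofs of Steinerberger's analogues of the Hardy inequality, the Alexandrov-Bakelman-Pucci estimate and Bj\"orck's theorem. His Faber-Krahn and hot spots inequalities do not hold as stated; we give counterexamples and corrected versions.
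\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction}
Throughout, $G=(V,E)$ is a finite, simple, connected graph on at least two vertices, $d$ is its graph distance, and $x \sim v$ means that $x$ and $v$ are adjacent. Which vertices should play the role of the boundary of a domain? Chartrand-Erwin-Johns-Zhang \cite{ch} chose those at which some geodesic cannot be continued. Steinerberger enlarged this set by passing to an average over the neighbors.

\begin{quote}
\textbf{Definition} (\cite{stein})\textbf{.} The boundary $\partial G$ consists of all $v \in V$ such that, for at least one $w \in V$,
$$ \frac{1}{\deg(v)} \sum_{x \sim v} d(x,w) < d(v,w).$$
\end{quote}

We call the remaining vertices \emph{interior}. As noted in \cite{stein}, these are the vertices at which every distance function is subharmonic. The boundary satisfies an isoperimetric inequality \cite{stein}, and the graphs with $|\partial G| \leq 4$ are classified in \cite{wxml}. We write $\Delta$ and $\delta$ for the largest and the smallest degree, and
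$$ r = \min_{w \in V} \max_{v \in V} d(v,w) \leq \diam(G)$$
for the radius. A vertex $w$ attaining the minimum is a \emph{center}.

\subsection{Hitting the boundary}
A potential theory for $\partial G$ is developed in \cite{pot}. Its central result is the following estimate.

\begin{thm}[Steinerberger {\cite[Theorem 1]{pot}}]
From any starting vertex, the first time $T$ at which the simple random walk lies in $\partial G$ satisfies
$$ \mathbb{E}\, T \leq \Delta \cdot \diam(G)^2.$$
\end{thm}

The only earlier proof we know is the one in \cite[\S 4]{pot}. It follows the distance from the walk to its starting point and deletes the steps at which this distance does not change. The resulting process is compared, by stochastic domination and reflection, to an unbiased walk on an interval, whose exit time is then computed. Finally, the deleted steps are restored by means of geometric waiting times and Wald's identity.

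\subsection{The big picture}
We keep two ideas from that proof: one should follow the distance to a fixed vertex $w$, and an interior vertex other than $w$ has both a neighbor closer to $w$ and a neighbor further away. All the other steps can be dropped once the distance is \emph{squared}. The square grows in expectation by at least $2/\Delta$ with every step taken in the interior, and it is bounded. The complete proof is in \S 3 and \S 4 and relies on no outside result.

The device is classical. Bounding a hitting time by a function with uniform drift goes back to Foster \cite{foster}, and squaring is the standard way to turn variance into drift; see \cite{kotzing, lengler}. A quadratic also occurs in \cite{pot}, as the exit time from the interval. Our contribution is the observation that it can be used on the graph itself, where it also serves as a barrier for the Laplacian.

\section{Results}

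Our theorems carry the same numbers as their counterparts in \cite{pot}. Theorem 1 is the main result; the others are applications of the same idea. For $f:V \rightarrow \mathbb{R}$ let
$$ (Lf)(v) = \sum_{x \sim v} (f(v) - f(x)) \qquad \mbox{and} \qquad \mathcal{E}(f) = \sum_{\{u,v\} \in E} (f(u) - f(v))^2.$$

\subsection{Random walks}
Brownian motion leaves a domain contained in a ball of radius $R$ in $\mathbb{R}^n$ after expected time at most $R^2/n$. On graphs, too, the diameter can be replaced by the radius.

\begin{theorem}
Let $v_0, v_1, \dots$ be the simple random walk on $G$ started at any vertex $v_0$, and let $T = \inf\{k \geq 0: v_k \in \partial G\}$. Then
$$ \mathbb{E}\, T \leq \frac{\Delta}{2}\, r^2 \leq \frac{\Delta}{2} \diam(G)^2.$$
\end{theorem}

The first inequality is an equality for the path $\{-r, \dots, r\}$ and $v_0 = 0$: the boundary is $\{\pm r\}$ and the expected hitting time from $x$ is $r^2 - x^2$. Whether the factor $\Delta$ is needed was left open in \cite{pot}. Proposition 1 below shows that it is, already in diameter 5.

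\subsection{The Faber-Krahn inequality}
A domain inside a ball of radius $R$ has first Dirichlet eigenvalue $\gtrsim R^{-2}$. Here is the discrete statement.

\begin{theorem}[Faber-Krahn]
If $f:V \rightarrow \mathbb{R}$ vanishes on $\partial G$, then
$$ \mathcal{E}(f) \geq \frac{2}{r^2} \sum_{v \in V} f(v)^2.$$
\end{theorem}

Equality holds on the path with three vertices. In \cite[Theorem 2]{pot} the inequality is stated with the constant $\delta/(4 \diam(G)^2)$. This follows from Theorem 2 when $\delta \leq 8$, but it is false in general.

\begin{proposition}
For every $m \geq 2$ there is a graph with $\delta = m-1$, $\Delta = m$ and diameter $5$ on which $\mathbb{E}\, T \geq m$ for some starting vertex, and on which some $f \neq 0$ vanishing on $\partial G$ satisfies $\mathcal{E}(f) = \sum_{v} f(v)^2$.
\end{proposition}

For these graphs $\delta/(4\diam(G)^2) = (m-1)/100$, which exceeds 1 once $m \geq 102$.

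\subsection{Hardy Inequality}
Hardy inequalities replace the constant in Theorem 2 by a weight that becomes large near the boundary. The next statement is \cite[Theorem 3]{pot}. It comes out of the same computation as Theorem 2.

\begin{theorem}[Hardy Inequality]
Let $\phi(v)$ be the value of $\mathbb{E}\, T$ for the walk started at $v$. If $f:V \rightarrow \mathbb{R}$ vanishes on $\partial G$, then
$$ \mathcal{E}(f) \geq \sum_{v \in V \setminus \partial G} \deg(v) \frac{f(v)^2}{\phi(v)}.$$
\end{theorem}

\subsection{Alexandrov-Bakelman-Pucci}
In a Euclidean domain, a function with small Laplacian cannot rise far above its boundary values. On graphs this holds with a constant that does not involve the degrees.

\begin{theorem}[Alexandrov-Bakelman-Pucci]
If $K \geq 0$ and $f:V \rightarrow \mathbb{R}$ satisfies $Lf \leq K$ on $V \setminus \partial G$, then
$$ \max_{V} f \leq \max_{\partial G} f + \frac{r^2}{2} K.$$
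\end{theorem}

Taking $K = \|Lf\|_{L^{\infty}(V \setminus \partial G)}$ gives \cite[Theorem 4]{pot}, with $r^2/2$ in place of $2 (\Delta/\delta) \diam(G)^2$. Equality holds for $f(x) = r^2 - x^2$ and $K=2$ on the path $\{-r, \dots, r\}$.

\subsection{Hot Spots Inequalities}
The hot spots problem compares the maximum of a Neumann eigenfunction to its maximum over the boundary. For small eigenvalues, Theorem 4 provides such a comparison.

\begin{theorem}
If $Lf = \lambda f$ with $f \neq 0$ and $0 < \lambda < 2/r^2$, then
$$ \max_{V} f \leq \left(1 - \frac{\lambda r^2}{2}\right)^{-1} \max_{\partial G} f.$$
\end{theorem}

This hypothesis is restrictive. In \cite[Theorem 5]{pot}, a bound $\max_{V \setminus \partial G} f \leq C \max_{\partial G} f$, with an explicit $C > 0$ depending on $G$, is stated for eigenvectors of the smallest positive eigenvalue $\lambda_2$ of $L$ whenever $\lambda_2 < 1$. In that generality no positive $C$ works.

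\begin{proposition}
There is a graph with $\lambda_2 < 1$ and an eigenvector for $\lambda_2$ that is negative on all of $\partial G$ and positive at an interior vertex.
\end{proposition}

\subsection{Bj\"orck's Theorem}
Bj\"orck \cite{bjorck} studied distributions of mass on a compact set in $\mathbb{R}^n$ that maximize the mean of a power of the distance, and found that the mass moves to the boundary. The graph version is \cite[Theorem 6]{pot}.

\begin{theorem}
Let $F:[0,\infty) \rightarrow \mathbb{R}$ be increasing and strictly convex. Every probability measure $\mu$ on $V$ that maximizes $\sum_{v,w \in V} F(d(v,w)) \mu(v) \mu(w)$ is supported in $\partial G$.
\end{theorem}

\section{A preparatory statement}

\begin{lemma}
Let $w \in V$ and $h(x) = d(x,w)^2$. For every $v \in V \setminus \partial G$,
$$ \sum_{x \sim v} (h(x) - h(v)) \geq 2.$$
\end{lemma}

\begin{proof}
Suppose $v \neq w$ and put $\varepsilon_x = d(x,w) - d(v,w) \in \{-1,0,1\}$ for $x \sim v$. Since $v \notin \partial G$, we have $\sum_{x \sim v} \varepsilon_x \geq 0$. The first step of a shortest path from $v$ to $w$ has $\varepsilon_x = -1$, so some other neighbor has $\varepsilon_x = 1$. Expanding the square,
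$$ \sum_{x \sim v} (h(x) - h(v)) = 2 d(v,w) \sum_{x \sim v} \varepsilon_x + \sum_{x \sim v} \varepsilon_x^2 \geq 0 + 2.$$
If $v = w$, the sum equals $\deg(v)$. This is at least 2, because a vertex of degree 1 lies in $\partial G$ (use the distance to its neighbor in the definition).
\end{proof}

\section{Proof of Theorem 1}

\begin{proof}
Let $w$ be a center, so that $0 \leq h \leq r^2$, and freeze the walk once it reaches $\partial G$. Condition on $v_0, \dots, v_k$. If $T > k$, then by Lemma 1 the next step increases $h$ on average by at least $2/\deg(v_k) \geq 2/\Delta$. Otherwise $h$ does not change. Hence
$$ \frac{2}{\Delta}\, \mathbb{P}(T > k) \leq \mathbb{E}\, h(v_{k+1}) - \mathbb{E}\, h(v_k).$$
Summed over $0 \leq k < N$, the right-hand side telescopes to $\mathbb{E}\, h(v_N) - h(v_0) \leq r^2$. Letting $N \rightarrow \infty$ gives $\mathbb{E}\, T = \sum_{k \geq 0} \mathbb{P}(T > k) \leq \Delta r^2/2$.
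\end{proof}

In $\mathbb{R}^n$, Lemma 1 corresponds to the fact that $\|x-w\|^2$ has Laplacian $2n$, and the telescoping sum corresponds to Dynkin's formula. This is the usual derivation of the bound $R^2/n$ mentioned in \S 2.1.

\section{Proof of Theorem 2 and Theorem 3}

We use the ground state identity of the Agmon-Allegretto-Piepenbrink method; see \cite{keller} for the setting of graphs. For Theorem 3 this is the argument of \cite[\S 6]{pot}, carried out one edge at a time.

\begin{proof}
Let $\psi \geq 0$ be a function on $V$ that is positive in the interior. Since $f$ vanishes on $\partial G$, we can write $f = g\psi$ with $g = 0$ on $\partial G$. For each edge $\{u,v\}$,
\begin{align*}
(f(u) - f(v))^2 &= (\psi(u) - \psi(v)) \left( g(u)^2 \psi(u) - g(v)^2 \psi(v) \right) \\
&\quad + \psi(u) \psi(v) (g(u) - g(v))^2.
\end{align*}
Discarding the last term and summing over the edges gives
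$$ \mathcal{E}(f) \geq \sum_{v \in V} g(v)^2 \psi(v) (L\psi)(v) = \sum_{v \in V \setminus \partial G} \frac{(L\psi)(v)}{\psi(v)} f(v)^2.$$
For Theorem 2 take $\psi = r^2 - h$, with $w$ a center. Then $0 \leq \psi \leq r^2$. In the interior $L\psi \geq 2$ by Lemma 1, which also forces $\psi > 0$ there. For Theorem 3 take $\psi = \phi$, which is finite by Theorem 1. In the interior $\phi \geq 1$, and conditioning on the first step of the walk gives $(L\phi)(v) = \deg(v)$.
\end{proof}

\section{Proof of Theorem 4 and Theorem 5}

This is the textbook barrier argument for elliptic equations \cite[Chapter 3]{gt}.

\begin{proof}
Let $w$ be a center and let $c > K/2$. By Lemma 1, $L(f + ch) \leq K - 2c < 0$ in the interior. At a maximum of $f + ch$ we have $L(f+ch) \geq 0$, so the maximum is attained in $\partial G$. Thus
$$ \max_V f \leq \max_V (f + ch) = \max_{\partial G} (f + ch) \leq \max_{\partial G} f + c r^2,$$
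and $c \rightarrow K/2$ proves Theorem 4. In Theorem 5, $f$ is orthogonal to the constants, so $\max_V f > 0$. Apply Theorem 4 with $K = \lambda \max_V f$ and rearrange.
\end{proof}

\section{Proof of Theorem 6}

We use the classical first variation argument for extremal measures (compare \cite{bjorck}).

\begin{proof}
Let $v$ be interior, $w \in V$ and $t = d(v,w)$. If $s \geq 0$ is the right derivative of $F$ at $t$, then $F(y) - F(t) > s(y-t)$ for $y \neq t$. By Lemma 1, some $x \sim v$ has $d(x,w) \neq t$. Therefore
$$ \sum_{x \sim v} \big( F(d(x,w)) - F(t) \big) > s \sum_{x \sim v} (d(x,w) - t) \geq 0.$$
Averaging over $w$ with respect to $\mu$ shows that the potential $U(\cdot) = \sum_{w} F(d(\cdot,w)) \mu(w)$ satisfies $U(x) > U(v)$ for some $x \sim v$. If $\mu(v) > 0$, moving a small mass $\eta$ from $v$ to $x$ changes the sum in the theorem by $2\eta (U(x) - U(v)) + O(\eta^2) > 0$, contradicting maximality.
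\end{proof}

\section{Proof of Proposition 1 and Proposition 2}

\subsection{Proof of Proposition 1}
\begin{proof}
Take disjoint complete graphs $A, C_1, \dots, C_m$ on $m$ vertices each. Write $A = \{a_1, \dots, a_m\}$ and join $a_i$ to one vertex $b_i \in C_i$. The degrees are $m-1$ and $m$, and the diameter is 5.

Each $a_i$ is interior. Indeed, if $w \in C_i$, then $b_i$ is the only neighbor of $a_i$ closer to $w$, and every $a_j$ with $j \neq i$ is further away. If $w \in C_j \cup \{a_j\}$ with $j \neq i$, then $a_j$ is the only closer neighbor, and $b_i$ is further away.

The indicator function $f$ of $A$ therefore vanishes on $\partial G$, and $\mathcal{E}(f) = m = \sum_v f(v)^2$. A walk in $A$ leaves $A$ with probability $1/m$ at each step, so $\mathbb{E}\, T \geq m$ for $v_0 \in A$.
\end{proof}

The example locates the difficulty in \cite[\S 5]{pot}: a tail bound for the number of steps that change the distance is applied there to the number of all steps.

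\subsection{Proof of Proposition 2}
We surround a grid by a heavy, well-connected ring. The eigenvector is then close to the Dirichlet ground state of the grid, shifted slightly downward so as to have mean zero.

\begin{proof}
\emph{The graph.} Let $Q$ be the grid graph on $\{0, \dots, 6\}^2$ and let $x_i$, $i \in \mathbb{Z}/24\mathbb{Z}$, be the vertices of its outer cycle, in order. Add disjoint sets $Z_i$ of $M$ new vertices each, and join every vertex of $Z_i$ to $x_i$ and to all of $Z_{i-1} \cup Z_{i+1}$. Collapsing each $Z_i$ onto $x_i$ shows that, for $u \in Q$,
$$ d(u,w) = \|u - w\|_1 \quad (w \in Q), \qquad d(u,w) = 1 + \|u - x_i\|_1 \quad (w \in Z_i).$$
Both expressions are convex in $u$, so the vertices of $\{1, \dots, 5\}^2$ are interior. It suffices to show that, for some large $M$, we have $\lambda_2 < 1$ and an eigenvector that is positive at $(3,3)$ and negative at every $x_i$ and on every $Z_i$.

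\emph{The eigenvalue.} On functions on $Q$ vanishing on the outer cycle, the energy $\mathcal{E}_Q$ of the grid is diagonalized by $\sin(\pi j a/6) \sin(\pi k b/6)$, $1 \leq j,k \leq 5$, with eigenvalues $4 - 2\cos(\pi j/6) - 2\cos(\pi k/6)$. Its minimum over unit vectors is thus $\kappa = 4 - 2\sqrt{3} < 1$, attained only at $\pm \psi$, where
$$ \psi(a,b) = \frac{1}{3} \sin \frac{\pi a}{6} \sin \frac{\pi b}{6}, \qquad S := \sum_{Q} \psi = \frac{(2 + \sqrt{3})^2}{3} > 4.$$
Extending $\psi$ by zero and subtracting its mean gives $\lambda_2 \leq \kappa/(1 - S^2/|V|) = \kappa + o(1)$ as $M \rightarrow \infty$. From now on $M$ is so large that $\lambda_2 < 1$.

\emph{The eigenvector.} Let $f$ be a unit eigenvector for $\lambda_2$. The vertices of $Z_i$ have the same neighbors and degree $2M+1 > \lambda_2$, so $f$ takes a single value $y_i$ on $Z_i$. From $M y_i^2 \leq 1$ and $M (f(x_i) - y_i)^2 \leq \mathcal{E}(f) < 1$ we get $y_i \rightarrow 0$ and $f(x_i) \rightarrow 0$. The eigenvalue equation on $Z_i$ and the identity $\sum_V f = 0$ read
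$$ M(2y_i - y_{i-1} - y_{i+1}) = f(x_i) - (1 - \lambda_2) y_i = o(1), \qquad \sum_i M y_i = - \sum_Q f.$$
The kernel of the Laplacian of the 24-cycle consists of the constants, so
\begin{equation} \label{eq:ring}
M y_i = - \frac{1}{24} \sum_Q f + o(1).
\end{equation}
In particular $My_i$ is bounded, so $M y_i^2 \rightarrow 0$ and $\sum_Q f^2 \rightarrow 1$. Every limit point of $f|_Q$ is therefore a unit vector that vanishes on the outer cycle and has $\mathcal{E}_Q \leq \kappa$. After passing to a subsequence and choosing the sign of $f$, we have $f|_Q \rightarrow \psi$.

It follows that $f(3,3) \rightarrow 1/3$ and, by \eqref{eq:ring}, that $M y_i \rightarrow -S/24 < -1/6$. Finally, $x_i$ has at most one neighbor in $\{1, \dots, 5\}^2$, and $\psi \leq 1/6$ there. The eigenvalue equation at $x_i$ now gives
\[ M f(x_i) = M y_i + \sum_{u \in Q,\, u \sim x_i} f(u) + o(1) \leq - \frac{S}{24} + \frac{1}{6} + o(1), \]
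which is negative for large $M$.
\end{proof}

The argument in \cite[\S 7.3]{pot} arrives at an inequality $c f(v_0) \leq \frac12 \max_{\partial G} f + \frac12 f(v_0)$ with $0<c<1$. This bounds $f(v_0)$ from above only when $c > 1/2$, which is a smallness condition on the eigenvalue like the one in Theorem 5.

\end{document}
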